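\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\finish}{\hfill$\Box$}
\title{A short proof of the series expansion\\ for $L^p$ Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis, Filippas and Tertikas improved the $L^p$ Hardy inequality for the distance to a surface of codimension $k$ by an infinite series of logarithmic terms, each with best constant. We derive both the inequality and its sharpness from one identity. The inequality follows by changing the scale of the logarithms, and the sharpness by inserting a single cut-off function.
\end{abstract}

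\section{Introduction}

Let $p>1$ and let $\Omega$ be a domain in $\R^N$, $N\geq2$. Two classical forms of Hardy's inequality can be written together as
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\,dx\geq\Bigl|\frac{k-p}{p}\Bigr|^p\int_\Omega\frac{|u|^p}{d^p}\,dx,
\qquad u\in C_c^\infty(\Omega\setminus K),
\end{equation}
with $d(x)=\operatorname{dist}(x,K)$. In the first, $K$ is a point and $k=N$. In the second, $\Omega$ is convex, $K=\partial\Omega$ and $k=1$. Although the constant is sharp, there is room for further positive terms when $d$ is bounded \cite{BM,BV}. Barbatis, Filippas and Tertikas \cite{BFT2} found an infinite series of such terms, and the purpose of this note is to give a simpler proof of their theorem.

The setting is that of \cite{BFT2}. The closed set $K$ is a piecewise smooth surface of codimension $k\in\{1,\dots,N\}$ (a point if $k=N$), and throughout
\[
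L:=\sup_\Omega d<\infty .
\]
The geometric hypothesis, understood weakly, is
\[
p\neq k,\qquad \Delta_p\, d^{\frac{p-k}{p-1}}\leq0\quad\text{in }\Omega\setminus K,
\tag{C}
\]
where $\Delta_pw=\diver(|\nabla w|^{p-2}\nabla w)$. For $0<t\leq1$ let
\[
X_1(t)=\frac1{1-\log t},\qquad X_{i+1}=X_1\circ X_i,\qquad P_i=X_1X_2\cdots X_i .
\]
Finally put
\[
H=\frac{k-p}{p},\qquad c=\frac{p-1}{2p}|H|^{p-2},
\]
and, for $D\geq L$ and $m\geq0$,
\[
I_m[u]=\int_\Omega|\nabla u|^p\,dx-\int_\Omega\Bigl(|H|^p+c\sum_{i=1}^mP_i^2(d/D)\Bigr)\frac{|u|^p}{d^p}\,dx .
\]

{\bf Theorem A} (\cite{BFT2}). {\em Assume {\rm (C)}.

{\rm (1)} There is $\lambda=\lambda(k,p)\geq1$, with $\lambda=1$ when $2\leq p<k$, such that for every $D\geq D_0:=\lambda L$ and every $u\in W^{1,p}_0(\Omega\setminus K)$,
\begin{equation}\label{series}
\int_\Omega|\nabla u|^p\,dx\geq\int_\Omega\Bigl(|H|^p+c\sum_{i=1}^\infty P_i^2(d/D)\Bigr)\frac{|u|^p}{d^p}\,dx .
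\end{equation}
{\rm (2)} Suppose that {\rm (a)} $k=N$ and $K=\{0\}\subset\Omega$, or {\rm (b)} $k=1$ and $K=\partial\Omega$, or {\rm (c)} $2\leq k\leq N-1$ and $K\cap\Omega\neq\emptyset$. Then for $D\geq D_0$ and every $m\geq1$,
\[
\inf_{0\neq u\in W^{1,p}_0(\Omega\setminus K)}\ \frac{I_{m-1}[u]}{\int_\Omega P_m^2(d/D)\,|u|^pd^{-p}\,dx}=c .
\]}

The proof also shows that the exponent $2$ of $X_m$ cannot be lowered; see Proposition~\ref{sharp}.

The first term of the series goes back to \cite{BM,BFT1}, and the whole series for $p=2$, $K=\{0\}$ to \cite{FT}; for weighted versions see \cite{AHN,G}. In \cite{BFT2}, part (1) is proved with a vector field containing a free parameter, which is chosen in four separate cases after a third order expansion. Part (2) is proved with test functions depending on $m+1$ parameters. These are sent to zero one after another, while divergent integrals are cancelled by repeated integration by parts. For $K=\{0\}$, Gkikas and Psaradakis \cite{GP} gave a second proof of part (1), and this is the work closest to ours. They show that
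\begin{equation}\label{psi}
\psi=d^{-H}P_m^{-1/p}(d/D)
\end{equation}
can serve as a ground state when $p\geq2$, and they correct it by an extra factor when $p<2$.

We use $\psi$ for all $p$ and $k$, with no correction. A second order Taylor formula shows that it solves the relevant equation up to an error which is cubic in the logarithms. For general $p$ and $k$ the sign of this error does not matter, because enlarging $D$ by a fixed factor absorbs it. Since the error is bounded from both sides, the same identity gives part (2) from crude estimates, with no cancellation and no second computation of $c$.

Several of the tools are borrowed. The differentiation rules \eqref{rules} are in \cite{BFT2,GP}, and the identity is a form of Picone's identity \cite{AH}. Comparing its remainder with a square is familiar from the oscillation theory of the half-linear Euler equation \cite{ES,Do}. Testing with a ground state times a slowly varying cut-off is standard in criticality theory \cite{PTT,DP}. All that we need from these sources is proved below.

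The argument also covers the companion result for $p=k$, where the hypothesis is
\[
p=k\geq2,\qquad\Delta_p(-\log d)\leq0\quad\text{in }\Omega\setminus K .
\tag{C$'$}
\]
With $X_i=X_i(d/D)$ and $1\leq m\leq\infty$, let
\[
\tilde I_m[u]=\int_\Omega|\nabla u|^k\,dx-\int_\Omega\Bigl(\bigl(\tfrac{k-1}k\bigr)^k+\tfrac12\bigl(\tfrac{k-1}k\bigr)^{k-1}\sum_{i=2}^mX_2^2\cdots X_i^2\Bigr)X_1^k\frac{|u|^k}{d^k}\,dx .
\]

{\bf Theorem B} (\cite{BFT2}). {\em Assume {\rm (C$'$)} and let $D\geq L$.

{\rm (1)} $\tilde I_\infty[u]\geq0$ for every $u\in W^{1,k}_0(\Omega\setminus K)$.

{\rm (2)} In cases {\rm (a)} and {\rm (c)}, for every $m\geq2$,
\[
\inf_{0\neq u\in W^{1,k}_0(\Omega\setminus K)}\ \frac{\tilde I_{m-1}[u]}{\int_\Omega X_1^kX_2^2\cdots X_m^2\,|u|^kd^{-k}\,dx}=\frac12\Bigl(\frac{k-1}k\Bigr)^{k-1}.
\]}

Section 2 contains the identity and the first parts of the two theorems. Section 3 contains the second parts.

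\section{The series inequality}

Fix $m\geq1$, write $\dot f(t)=tf'(t)$, and set
\[
\eta=\sum_{i=1}^mP_i,\qquad B=\sum_{i=1}^mP_i^2,\qquad h=H+\frac\eta p .
\]
From $\dot X_1=X_1^2$ and $\dot X_{i+1}=X_{i+1}^2\dot X_i/X_i$ we get in turn
\begin{equation}\label{rules}
\dot X_i=X_iP_i,\qquad\dot P_i=P_i(P_1+\dots+P_i),\qquad2\dot\eta=\eta^2+B .
\end{equation}
In particular $t(1/\eta)'\leq-1/2$. Dividing by $t$ and integrating up to $1$ gives a bound independent of $m$:
\begin{equation}\label{eta}
\eta(t)\leq\frac2{\log(1/t)},\qquad0<t<1 .
\end{equation}
Unless another argument is indicated, these functions are evaluated at $d(x)/D$. Thus the function \eqref{psi} satisfies $\nabla\psi=-h\psi\nabla d/d$.

For vectors or scalars $v,w$, and for Lipschitz functions $\varphi$ with compact support in $\Omega\setminus K$, define
\[
R(v,w)=|v|^p-|w|^p-p|w|^{p-2}w\cdot(v-w),\qquad
G[\varphi]=-\int_\Omega d^{1-k}\nabla d\cdot\nabla\varphi\,dx .
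\]
By convexity, $R\geq0$. Since $|\nabla d|=1$ a.e., condition (C) says that $HG[\varphi]\geq0$ whenever $\varphi\geq0$, and (C$'$) says that $G[\varphi]\geq0$ whenever $\varphi\geq0$. (Lipschitz test functions are admissible by mollification.)

\begin{lemma}\label{key}
Let $p\neq k$, $D\geq L$ and $u\in C_c^\infty(\Omega\setminus K)$. Assume that $H>0$ or that $\eta\leq|H|$ on the support of $u$, so that $h$ has the sign of $H$ there. Then, with $\varphi=|h|^{p-2}h\,d^{k-p}|u|^p$,
\begin{equation}\label{id}
I_m[u]=\int_\Omega R\Bigl(\nabla u,-\frac{hu}d\nabla d\Bigr)dx+G[\varphi]+\int_\Omega E\,\frac{|u|^p}{d^p}\,dx,
\end{equation}
where the function $E=E(d/D)$ satisfies
\begin{equation}\label{err}
E\geq0\quad\text{if }H>0,\ p\geq2;\qquad\quad|E|\leq M\eta^3\quad\text{where }\eta\leq|H| .
\end{equation}
The constant $M$ depends only on $H$ and $p$.
\end{lemma}

{\em Proof.} Since $k-p=pH$, we have almost everywhere
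\begin{equation}\label{two}
\begin{split}
R\Bigl(\nabla u,-\frac{hu}d\nabla d\Bigr)&=|h|^{p-2}h\,\frac{\nabla d\cdot\nabla|u|^p}{d^{p-1}}+|\nabla u|^p+(p-1)|h|^p\frac{|u|^p}{d^p},\\
d^{1-k}\nabla d\cdot\nabla\varphi&=|h|^{p-2}h\,\frac{\nabla d\cdot\nabla|u|^p}{d^{p-1}}+|h|^{p-2}\bigl(pHh+(p-1)\dot h\bigr)\frac{|u|^p}{d^p}.
\end{split}
\end{equation}
Subtract and integrate. As $R(H,h)=|H|^p+(p-1)|h|^p-pH|h|^{p-2}h$, the result is \eqref{id} with
\[
E=(p-1)|h|^{p-2}\dot h-R(H,h)-cB .
\]
By \eqref{rules}, $\dot h=(\eta^2+B)/(2p)$. By Taylor's formula, $R(H,h)=\frac{p-1}{2p}|\xi|^{p-2}\eta^2$ for some $\xi\in[H,h]$. Hence
\[
E=\frac{p-1}{2p}\Bigl[\bigl(|h|^{p-2}-|H|^{p-2}\bigr)B+\bigl(|h|^{p-2}-|\xi|^{p-2}\bigr)\eta^2\Bigr].
\]
If $H>0$ and $p\geq2$, both differences are nonnegative. If $\eta\leq|H|$, then $H,\xi,h$ lie in $[H,H+|H|/p]$, an interval not containing $0$. Let $M$ be the Lipschitz constant of $|t|^{p-2}$ on this interval. Both differences are at most $M\eta$ in absolute value, and $B\leq\eta^2$, so $|E|\leq M\eta^3$. \finish

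{\em Proof of Theorem A(1).} It suffices to show that $I_m[u]\geq0$ for $u\in C_c^\infty(\Omega\setminus K)$, with $\lambda$ independent of $m$. Monotone convergence, followed by density and Fatou's lemma, then gives \eqref{series}.

Under (C) the first two terms on the right of \eqref{id} are nonnegative, because $\varphi$ has the sign of $H$. If $2\leq p<k$, so is the third, and we may take $\lambda=1$.

In general, put $a=\max\{1,\,2/|H|,\,108M/c\}$ and $\lambda=e^{2a}$. Given $D\geq\lambda L$, we apply the lemma at the smaller scale $D'=e^{-a}D$. On $\Omega\setminus K$ we have $s:=\log(D'/d)\geq a$, so \eqref{eta} gives $\eta(d/D')\leq2/s\leq|H|$. Therefore
\[
\int_\Omega|\nabla u|^p\,dx\geq\int_\Omega\Bigl(|H|^p+cB(d/D')-\frac{8M}{s^3}\Bigr)\frac{|u|^p}{d^p}\,dx .
\]
Every term of $B$ is increasing. Keeping only the increment of the first, and using $1\leq a\leq s$, we find
\[
B(d/D')-B(d/D)\geq\frac1{(1+s)^2}-\frac1{(1+s+a)^2}\geq\frac{2a}{(3s)^3}\geq\frac{8M}{cs^3}.
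\]
The last two displays give $I_m[u]\geq0$. \finish

The case $p=k$ needs only a substitution.

{\em Proof of Theorem B(1).} Now let $H=(k-1)/k$, so that $c=\frac12H^{k-1}$, and put
\[
\rho=X_1(d/D),\qquad\ell=d/\rho .
\]
Evaluate $P_i,\eta,B,h,E$ at $\rho$, and note that $P_i(\rho)=(X_2\cdots X_{i+1})(d/D)$. Take $\varphi=(h\rho)^{k-1}|u|^k$. Since $\nabla\rho/\rho=\nabla d/\ell$ and $k-1=pH$, formulas \eqref{two} hold with $\ell$ in place of $d$ in the denominators. Consequently
\begin{equation}\label{idB}
\tilde I_{m+1}[u]=\int_\Omega R\Bigl(\nabla u,-\frac{hu}\ell\nabla d\Bigr)dx+G[\varphi]+\int_\Omega E\,\frac{|u|^k}{\ell^k}\,dx
\end{equation}
for $u\in C_c^\infty(\Omega\setminus K)$, where $E$ is given by the same formula and so satisfies \eqref{err}. As $H>0$, $p\geq2$ and (C$'$) holds, all three terms are nonnegative. We pass to the limit as before. \finish

\section{Sharpness of the constants}

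The next statement is local and does not require (C).

\begin{prop}\label{sharp}
Let $p\neq k$, $D\geq L$, $m\geq1$, and assume {\rm (a)}, {\rm (b)} or {\rm (c)}. Suppose that $A>0$, $\gamma\in\R$ and
\begin{equation}\label{hyp}
I_{m-1}[u]\geq A\int_\Omega X_1^2\cdots X_{m-1}^2X_m^\gamma\,\frac{|u|^p}{d^p}\,dx
\qquad\text{for all }u\in C_c^\infty(\Omega\setminus K).
\end{equation}
Then $\gamma\geq2$, and $A\leq c$ if $\gamma=2$.
\end{prop}

{\em Proof.} We construct test functions, depending on a small $\eps>0$, for which each term in \eqref{id} is negligible. The constants $C$, and those in two-sided bounds written with $\asymp$, may depend on $m$ but not on $\eps$.

{\bf Step 1.} Choose a small patch $\omega$ whose closure lies in the smooth part of $K$, and also in $\Omega$ in cases (a) and (c). Let $\nu_1,\dots,\nu_k$ be an orthonormal frame of normals to it. In the normal coordinates $x=y+\sum_jz_j\nu_j(y)$, let
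\[
U=\{y\in\omega,\ 0<|z|<\delta\}.
\]
In case (b) let $\nu_1$ point into $\Omega$ and keep only $z_1>0$. In case (a) the variable $y$ is absent. For small $\delta$ we have $U\subset\Omega\setminus K$, and on $U$ we have $d=|z|$ and $dx\asymp dy\,dz$.

The function $d^2=|z|^2$ is smooth across $\omega$, and its Hessian on $\omega$ is $2\sum_j\nu_j\otimes\nu_j$. Hence $1+d\Delta d=\frac12\Delta d^2=k+O(d)$, so that
\begin{equation}\label{geom}
|\diver(d^{1-k}\nabla d)|=d^{-k}\,|d\Delta d+1-k|\leq Cd^{1-k}\quad\text{in }U .
\end{equation}

{\bf Step 2.} Let $\tau=-\log X_m$. It increases to $\infty$ as $d$ decreases to $0$, and $\dot\tau=-P_m$ by \eqref{rules}. Fix $f\in C_c^\infty(\omega\times(1,2))$ with $0\leq f\leq1$ and $f\not\equiv0$, and define
\[
\theta=f(y,\eps\tau),\qquad u=\psi\theta^2,\qquad\text{so that}\quad\frac{u^p}{d^p}=d^{-k}P_m^{-1}\theta^{2p}.
\]
For small $\eps$, the function $u$ is smooth with compact support in $S=\{x\in U:1<\eps\tau<2\}$, and $\sup_Sd\to0$ as $\eps\to0$. Use polar coordinates in $z$ and replace $r=|z|$ by $\tau$. This turns $P_m\,dr/r$ into $|d\tau|$, and therefore
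\begin{equation}\label{mass}
J:=\int_\Omega P_m^2\frac{u^p}{d^p}\,dx=\int_S\theta^{2p}d^{-k}P_m\,dx\asymp\frac1\eps,
\qquad\int_Sd^{-k}P_m\,dx\asymp\frac1\eps .
\end{equation}
Since $t\leq X_1(t)\leq1$, we have $X_1\leq X_2\leq\dots\leq1$. Thus $\eta\leq mX_1$ and $P_m\geq X_1X_2^m=X_1(1-\log X_1)^{-m}$. Also $d=o(X_1^3)$ as $d\to0$. It follows that, uniformly on $S$ as $\eps\to0$,
\begin{equation}\label{small}
d+\eta^3=o(P_m^2),\qquad d|\nabla\theta|\leq C(d+\eps P_m)=o(P_m).
\end{equation}
In particular $\eta\leq|H|$ on $S$ for small $\eps$, and Lemma~\ref{key} applies.

{\bf Step 3.} Write $G[\varphi]=\int_S\varphi\,\diver(d^{1-k}\nabla d)\,dx$, and note that $|\varphi|\leq CP_m^{-1}$. By \eqref{geom}, \eqref{err} and \eqref{small}, the last two integrands in \eqref{id} are at most
\[
Cd^{-k}P_m^{-1}(d+\eta^3)=o(1)\,d^{-k}P_m
\]
in absolute value. For the first integrand put $w=-h\nabla d$. Since $|w|\asymp1$,
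\[
R(w+v,w)\leq C\bigl(|v|^2+|v|^{2p}\bigr),\qquad v\in\R^N .
\]
Indeed, Taylor's formula gives this for $|v|\leq|w|/2$, and otherwise $R(w+v,w)\leq C|v|^p\leq C|v|^{2p}$. Where $\theta=0$, both $u$ and $\nabla u$ vanish. Elsewhere $\nabla u=(u/d)(w+v)$ with $v=2d\nabla\theta/\theta$, so by homogeneity and \eqref{small},
\[
0\leq R\Bigl(\nabla u,\frac udw\Bigr)\leq Cd^{-k}P_m^{-1}\bigl(\theta^{2p-2}|d\nabla\theta|^2+|d\nabla\theta|^{2p}\bigr)=o(1)\,d^{-k}P_m .
\]
Integrating over $S$ and using \eqref{mass}, we obtain $I_m[u]=o(J)$, that is,
\[
I_{m-1}[u]=(c+o(1))\,J .
\]
Now \eqref{hyp} yields $A\inf_SX_m^{\gamma-2}\leq c+o(1)$. Since $X_m<e^{-1/\eps}$ on $S$, this is impossible if $\gamma<2$, and it gives $A\leq c$ if $\gamma=2$. \finish

{\em Proof of Theorem A(2).} The infimum is at least $c$ by part (1), and at most $c$ by Proposition~\ref{sharp}. \finish

{\em Proof of Theorem B(2).} We use the notation of \eqref{idB}, so $P_m$, $\eta$ and $h$ are evaluated at $\rho$. With $U$ and $f$ as above, take $\tau=-\log X_m(\rho)$, define $\theta$ and $S$ as in Step 2, and let $u=\rho^{-H}P_m^{-1/k}\theta^2$. Then
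\[
\frac{u^k}{\ell^k}=\rho d^{-k}P_m^{-1}\theta^{2k},\qquad
\nabla\tau=-\frac{\rho P_m}d\nabla d,\qquad
\nabla u=\frac u\ell\Bigl(-h\nabla d+\frac{2\ell\nabla\theta}\theta\Bigr).
\]
As in \eqref{mass}, both $\tilde J:=\int_\Omega P_m^2u^k\ell^{-k}\,dx$ and $\int_S\rho d^{-k}P_m\,dx$ are comparable to $1/\eps$. Since $\ell=o(\rho^3)$, we have on $S$, as in \eqref{small},
\[
\ell+\eta^3=o(P_m^2),\qquad\ell|\nabla\theta|\leq C(\ell+\eps P_m)=o(P_m).
\]
Moreover $|\varphi|\leq CP_m^{-1}$, and the right side of \eqref{geom} equals $C\rho d^{-k}\ell$. The estimates of Step 3 therefore bound the three integrands of \eqref{idB} by
\[
C\rho d^{-k}P_m^{-1}\bigl(|\ell\nabla\theta|^2+\ell+\eta^3\bigr)=o(1)\,\rho d^{-k}P_m .
\]
Hence $\tilde I_m[u]=\tilde I_{m+1}[u]+c\tilde J=(c+o(1))\tilde J$ for every $m\geq1$, where $c=\frac12\bigl(\frac{k-1}k\bigr)^{k-1}$. Together with part (1), this proves part (2) for the index $m+1$. \finish

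\begin{thebibliography}{BFT2}

\bibitem[AH]{AH} Allegretto W. and Huang Y.X. A Picone's identity for the $p$-Laplacian and applications. Nonlinear Anal. {\bf 32} (1998) 819--830.

\bibitem[AHN]{AHN} Ando H., Horiuchi T. and Nakai E. Weighted Hardy inequalities with infinitely many sharp missing terms. Math. J. Ibaraki Univ. {\bf 46} (2014) 9--30.

\bibitem[BFT1]{BFT1} Barbatis G., Filippas S. and Tertikas A. A unified approach to improved $L^p$ Hardy inequalities with best constants. Trans. Amer. Math. Soc. {\bf 356} (2004) 2169--2196.

\bibitem[BFT2]{BFT2} Barbatis G., Filippas S. and Tertikas A. Series expansion for $L^p$ Hardy inequalities. Indiana Univ. Math. J. {\bf 52} (2003) 171--190; arXiv:math/0302327.

\bibitem[BM]{BM} Brezis H. and Marcus M. Hardy's inequalities revisited. Ann. Scuola Norm. Sup. Pisa {\bf 25} (1997) 217--237.

\bibitem[BV]{BV} Brezis H. and V\'azquez J.L. Blow-up solutions of some nonlinear elliptic problems. Rev. Mat. Univ. Complut. Madrid {\bf 10} (1997) 443--469.

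\bibitem[DP]{DP} Devyver B. and Pinchover Y. Optimal $L^p$ Hardy-type inequalities. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016) 93--118.

\bibitem[Do]{Do} Do\v{s}l\'y O. Half-linear Euler differential equation and its perturbations. Electron. J. Qual. Theory Differ. Equ., Proc. 10th Coll. QTDE (2016), No. 10, 1--14.

\bibitem[ES]{ES} Elbert \'A. and Schneider A. Perturbations of the half-linear Euler differential equation. Results Math. {\bf 37} (2000) 56--83.

\bibitem[FT]{FT} Filippas S. and Tertikas A. Optimizing improved Hardy inequalities. J. Funct. Anal. {\bf 192} (2002) 186--233.

\bibitem[G]{G} Ghosh S. On improved Hardy-type inequalities in log-weighted Sobolev spaces. arXiv:2610.03668 (2026).

\bibitem[GP]{GP} Gkikas K.T. and Psaradakis G. Optimal non-homogeneous improvements for the series expansion of Hardy's inequality. arXiv:1805.10935 (2018).

\bibitem[PTT]{PTT} Pinchover Y., Tertikas A. and Tintarev K. A Liouville-type theorem for the $p$-Laplacian with potential term. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 25} (2008) 357--368.

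\end{thebibliography}
\end{document}
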